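\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\title{Neumann boundary feedback for the wave equation of the gas velocity:
The critical gain and the optimal decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The velocity of an isothermal gas in a pipe with friction solves a quasilinear
wave equation. Gugat, Leugering and Wang proved that a Neumann feedback at the
inflow stabilizes a stationary flow if the flow is sufficiently slow and the
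gain is sufficiently large. We treat all subsonic stationary flows and all
gains $k\ge0$. We show that there is a critical gain $k_*$ such that the closed
loop is locally exponentially stable in $H^2\times H^1$ if and only if $k>k_*$,
and we give explicit bounds for $k_*$. In particular, every positive gain
stabilizes every subsonic flow if and only if the product of the friction
parameter and the length of the pipe is at least $2$. Every decay rate below
the spectral gap is realized by a strict $H^2$-Lyapunov function, and no rate
above it is possible.
\end{abstract}

\section{Introduction}

Gas transport in a pipe of length $L$ is commonly described by the isothermal
Euler equations, with sound speed $a$ and friction parameter $\theta$.
Eliminating the density leaves a quasilinear wave equation for the velocity. We
consider this equation with a Neumann feedback of gain $k$ at the inflow and a
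prescribed velocity at the outflow. We ask which gains stabilize a given
stationary velocity $\bar u$, and how fast.

Boundary stabilization of quasilinear wave equations goes back to Slemrod
\cite{S} and Greenberg \& Li \cite{GL}. Strict $H^2$-Lyapunov functions for
conservation laws were introduced by Coron, d'Andr\'ea-Novel \& Bastin
\cite{CAB}. The present problem was posed by Gugat, Leugering \& Wang
\cite{GLW}. They assume $ak>1$ and $\bar u<a/2$, together with further conditions
that require $k$ to be large and $\bar u$ to be small, and they obtain the decay
rate $1/(8\mathrm eLk)$ for the $H^2\times H^1$-norm. Gugat \& Schultz \cite{GS}
added uncertain boundary data under hypotheses of the same kind. They also
observed that for large $k$ this rate is smaller than that of the linear wave
equation by a factor of about $8\mathrm e$.

For other boundary conditions, smallness of the stationary state is known to be
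unnecessary. Bastin \& Coron \cite{BC} and Hayat \& Shang \cite{HS} gave
sufficient conditions for density--velocity systems with static boundary laws,
and Hayat \cite{H} treated the Saint-Venant equations with a
proportional-integral control. These results concern different closed loops: in
terms of density and velocity, the Neumann law is a differential equation in
time at the inflow.

In this paper we remove the conditions on $\bar u$ and $k$ and replace them by a
necessary and sufficient one. For every subsonic $\bar u$, the stabilizing gains
$k\ge0$ are exactly those above a critical gain $k_*$, and
\[
 k_*<\Big(1-\frac{\theta L}{2}\Big)_+\,\frac{\bar u(0)}{a^2-\bar u(0)^2}.
\]
The factor in front cannot be replaced by a smaller nonnegative one. We also
determine the optimal decay rate. For slow flows it tends to the rate of the
linear wave equation, so the loss observed in \cite{GS} disappears.

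The general tools are known. Counting the eigenvalues that cross the imaginary
axis was used by Huang, Wang \& Zhou \cite{HWZ} for systems with constant
coefficients. That the spectrum determines the growth of linear hyperbolic
systems in one dimension is shown in \cite{Li}. The passage to the nonlinear
problem by a high-frequency damping estimate follows a standard strategy, see
Faye \& Rodrigues \cite{FR} and the references there. The new ingredients are two
estimates, obtained by the multiplier method \cite{K}, for small gains, where
the boundary feeds energy into the system. The first locates the gains for which
an eigenvalue is imaginary (Lemma \ref{lem:bound}). The second shows that all
such eigenvalues cross the axis in the same direction (Lemma \ref{lem:cross}).

Section \ref{sec:model} introduces the model and Section \ref{sec:wp} treats
well-posedness. The main results, Theorems \ref{thm:gain} and \ref{thm:decay} and
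Corollary \ref{cor}, are stated in Section \ref{sec:main}. Theorem \ref{thm:gain}
is proved in Section \ref{sec:spec}. The Lyapunov function and the global
solutions are constructed in Section \ref{sec:global}.

\section{The isothermal Euler equations and the wave equation for the velocity}
\label{sec:model}

Let $a,\theta,L>0$. If the density $\rho$ and the mass flux $q$ satisfy
\[
 \rho_t+q_x=0,\qquad
 q_t+\Big(\frac{q^2}{\rho}+a^2\rho\Big)_x=-\frac\theta2\,\frac{q|q|}{\rho},
\]
then the velocity $\tilde u=q/\rho$ satisfies (see \cite{GLW})
\begin{equation}\label{wave}
 \tilde u_{tt}+2\tilde u\tilde u_{tx}-(a^2-\tilde u^2)\tilde u_{xx}
 =-2\tilde u_t\tilde u_x-2\tilde u\tilde u_x^2
 -\tfrac32\theta\tilde u|\tilde u|\tilde u_x-\theta|\tilde u|\tilde u_t .
\end{equation}

\subsection{Stationary states and the feedback law}

A \emph{subsonic stationary state} is a solution of
\[
 \bar u_x=\frac\theta2\,\frac{\bar u^3}{a^2-\bar u^2},\qquad 0<\bar u<a
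 \quad\text{on }[0,L].
\]
These are the velocities of the positive subsonic stationary Euler flows. Put
$\bar u_0=\bar u(0)$. For given $L$ such a state exists for all small $\bar u_0$,
and for given $\bar u_0\in(0,a)$ it exists for all small $L$. The \emph{closed
loop} consists of \eqref{wave} and
\begin{equation}\label{bc}
 \tilde u_x(t,0)=\bar u_x(0)+k\,\tilde u_t(t,0),\qquad \tilde u(t,L)=\bar u(L).
\end{equation}
The total damping along the pipe is measured by
\[
 D=\frac\theta2\int_0^L\frac{a^3\bar u}{(a^2-\bar u^2)^2}\dd x
  =\Big[\operatorname{artanh}\frac{\bar u}{a}-\frac a{\bar u}\Big]_{x=0}^{L}>0 .
\]

\subsection{The equation for the deviation}

Replacing $(t,x,\tilde u)$ by $(a\theta t/2,\theta x/2,\tilde u/a)$ gives $a=1$ and
$\theta=2$. It turns $L$ into $\theta L/2$ and $k$ into $ak$, and leaves $D$
unchanged. \emph{We use these units in all proofs.} We then write $U=\bar u$ and
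\[
 z=U^2,\quad d=1-z,\quad \gamma=\frac Ud,\quad b=\frac{z(3-z)}d,\quad
 \beta=\frac{z(3+z)}d,\quad \ell=\int_0^L\frac{\dd x}{d}.
\]
Thus $U_x=U^3/d$ and $D=\int_0^L(\gamma/d)\dd x$. Values at $x=0$ are written
$U_0$, $d_0$, and so on. Put $\kappa=kd_0-U_0$, and for $\kappa>-1$ (in particular
for $k\geq0$) put
\begin{equation}\label{ominf}
 \omega_\infty(k)=\frac1\ell\Big(D+\frac12\ln\Big|\frac{1+\kappa}{1-\kappa}\Big|\Big)
 \in(-\infty,\infty].
\end{equation}
Note that $\omega_\infty(k)>0$ if and only if $\kappa>-\tanh D$.

For a function $\zeta(t,x)$ define
\[
 \cP_\zeta w=w_{tt}+2(U+\zeta)w_{tx}-\big(1-(U+\zeta)^2\big)w_{xx}
 +2\gamma w_t+\beta w_x+b_xw .
\]
As long as $|u|<U_0$, the closed loop for $u=\tilde u-U$ reads
\begin{equation}\label{nl}
 \cP_uu=N(x,u,u_x,u_t),\qquad u_x(t,0)=ku_t(t,0),\qquad u(t,L)=0 .
\end{equation}
Here $N$ is a polynomial in $(u,u_x,u_t)$ with smooth coefficients and without
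constant or linear terms. The linearized equation is $\cP_0w=0$.

\section{Well-posedness near a stationary state}\label{sec:wp}

Fix $k\ge0$. Let $\|\cdot\|$ be the norm of $L^2(0,L)$, and let
\begin{align*}
 X&=\{(\varphi,\psi)\in H^1\times L^2:\ \varphi(L)=0\},\\
 Y&=\{(\varphi,\psi)\in H^2\times H^1:\ \varphi(L)=\psi(L)=0,\ \varphi_x(0)=k\psi(0)\}.
\end{align*}
A \emph{solution} on $[0,T]$ is always understood to satisfy
$\bw=(w,w_t)\in C([0,T];Y)\cap C^1([0,T];X)$. This includes the boundary conditions
and implies $w\in C^1([0,T]\times[0,L])$. The first lemma is a damping estimate up
to a term of lower order.

\begin{lemma}\label{lem:damp}
Let $\nu<\omega_\infty(k)$. There are $\delta,C>0$, independent of $T$, with the
following property. For $\|\zeta\|_{C^1([0,T]\times[0,L])}\le\delta$ there are
quadratic forms $G_\zeta$ on $X$, depending only on $\zeta(t,\cdot)$ and uniformly
equivalent to $\|\cdot\|_X^2$, such that every solution of $\cP_\zeta w=f$ satisfies
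\begin{equation}\label{damp1}
 \tfrac{\mathrm d}{\mathrm dt}G_\zeta(\bw)\le-2\nu G_\zeta(\bw)+C\|w\|^2+C\|f\|^2 .
\end{equation}
If $f\in H^1(0,T;L^2)$, then also, in the sense of distributions,
\begin{equation}\label{damp2}
 \tfrac{\mathrm d}{\mathrm dt}G_\zeta(\bw_t)\le-2\nu G_\zeta(\bw_t)+C\|w_t\|^2+C\|f_1\|^2,
\end{equation}
where $f_1=f_t-2\zeta_tw_{tx}-2(U+\zeta)\zeta_tw_{xx}$.
\end{lemma}

\begin{proof}
Let $\lambda_\pm=U+\zeta\pm1$ and $\partial_\pm=\partial_t+\lambda_\pm\partial_x$. Put
\[
 p_\pm=\frac{2U\mp U^2+U^3}{2d},\qquad c_\pm=2\gamma-p_\pm,\qquad
 \xi_\pm=\partial_\mp w+c_\pm w .
\]
For $\zeta=0$, comparing coefficients gives
$\cP_0w=\partial_\pm\partial_\mp w+p_\pm\partial_\mp w+c_\pm\partial_\pm w+b_xw$.
Hence, for general $\zeta$,
\begin{equation}\label{xi}
 \partial_\pm\xi_\pm+p_\pm\xi_\pm=f+O(|w|)+O(\delta)(|w_t|+|w_x|).
\end{equation}
With $\Gamma=(1+U)/(1-U)$, the boundary conditions give
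\begin{gather*}
 \xi_-=-(\Gamma(L)+O(\delta))\,\xi_+\ \text{ at }x=L,\qquad
 \xi_+=(r+O(\delta))\,\xi_-+O(|w|)\ \text{ at }x=0,\\
 r=\frac{1-k(1-U_0)}{1+k(1+U_0)}=\frac{1-\kappa}{(1+\kappa)\Gamma_0}.
\end{gather*}
Choose $\nu'\in(\nu,\omega_\infty)$. By \eqref{ominf} there is $\varrho$ with
$r^2<\varrho<\mathrm e^{4D-4\nu'\ell}\Gamma_0^{-2}$. Define $g_\pm>0$ by
\[
 \big((U\pm1)g_\pm\big)_x=2(p_\pm-\nu')g_\pm,\qquad
 (1+U_0)g_+(0)=1,\quad (1-U_0)g_-(0)=\varrho .
\]
Since $\frac{p_+}{1+U}+\frac{p_-}{1-U}=\frac{2\gamma}{d}+(\ln\Gamma)_x$, we have
\[
 \frac{(1+U)g_+}{(1-U)g_-}\Big|_{x=L}
 =\frac{\mathrm e^{4D-4\nu'\ell}\,\Gamma(L)^2}{\varrho\,\Gamma_0^2}>\Gamma(L)^2 .
\]
Let $G_\zeta(\bw)=\int_0^L(g_+\xi_+^2+g_-\xi_-^2+w^2)\dd x$. We differentiate, use
\eqref{xi} and integrate by parts. For small $\delta$, the boundary term
$-[\lambda_+g_+\xi_+^2+\lambda_-g_-\xi_-^2]_0^L$ is at most
$Cw(t,0)^2\le C\|w\|\|w_x\|$. Therefore
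\[
 \tfrac{\mathrm d}{\mathrm dt}G_\zeta\le-(2\nu'-C\delta)G_\zeta
 +C(\|w\|+\|f\|)\,G_\zeta^{1/2},
\]
and Young's inequality gives \eqref{damp1}. For \eqref{damp2}, apply \eqref{damp1}
to the difference quotients of $w$ in time. They converge to $\bw_t$ in $C(X)$,
and their right-hand sides converge to $f_1$ in $L^2(L^2)$.
\end{proof}

\begin{lemma}\label{lem:wp}
There are $\varepsilon_0,C_1>0$ such that for $\|\bu_0\|_Y\le\varepsilon_0$ problem
\eqref{nl} has a unique solution on $[0,1]$ with $\bu(0)=\bu_0$. It satisfies
$\|\bu(t)\|_Y\le C_1\|\bu_0\|_Y$.
\end{lemma}

\begin{proof}
Write $\cP_\zeta w=f$ as $\bw_t=\cA_\zeta(t)\bw+(0,f)$, where $\cA_\zeta(t)$ has the
domain $Y$. The computation above, with $t$ frozen, shows that $\cA_\zeta(t)-C$ is
dissipative for $G_\zeta$. It is maximal by the Fredholm alternative for
two-point boundary value problems. The forms $G_\zeta$ are Lipschitz in $t$, so
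the generators $\cA_\zeta(t)$ form a stable family in the sense of Kato. They have
a common domain and are strongly $C^1$ on it. Under these conditions Kato's
theorem \cite[Ch.~5, Theorems 4.8 and 5.3]{P} gives a unique solution for
$\bw(0)\in Y$ and $f\in C^1([0,1];L^2)$.

The equation expresses $w_{xx}$ through $w_{tt}$ and conversely. Hence
\eqref{damp1}, \eqref{damp2} and Gronwall's lemma yield
\begin{equation}\label{linest}
 \sup_{[0,1]}\big(\|\bw\|_Y+\|\bw_t\|_X\big)\le
 C_0\big(\|\bw(0)\|_Y+\|f\|_{H^1(0,1;L^2)}\big).
\end{equation}
By density, existence and \eqref{linest} extend to $f\in H^1(0,1;L^2)$.

Let $\varepsilon=\|\bu_0\|_Y$. Let $\mathcal B$ be the set of $\zeta$ with
$\boldsymbol\zeta=(\zeta,\zeta_t)\in L^\infty(Y)\cap W^{1,\infty}(X)$ and
$\|\boldsymbol\zeta\|_Y+\|\boldsymbol\zeta_t\|_X\le2C_0\varepsilon$ almost everywhere.
By weak compactness, $\mathcal B$ is complete in the metric of $C([0,1];X)$. By
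interpolation, its elements are $C^1$ in $(t,x)$ with norm $O(\varepsilon)$. Map
$\zeta\in\mathcal B$ to the solution of $\cP_\zeta w=N(x,\zeta,\zeta_x,\zeta_t)$ with
$\bw(0)=\bu_0$. The right-hand side is $O(\varepsilon^2)$ in $H^1(0,1;L^2)$, so
$w\in\mathcal B$ for small $\varepsilon$. The images $w,\hat w$ of $\zeta,\hat\zeta$ satisfy
\[
 \|\cP_\zeta(w-\hat w)\|\le C\varepsilon\|\boldsymbol\zeta-\hat{\boldsymbol\zeta}\|_X .
\]
By \eqref{damp1} the map is a contraction. Its fixed point is the required
solution. The same estimate for differences, with continuity in time, gives
uniqueness.
\end{proof}

\section{Exponential stability}\label{sec:main}

In this section we return to physical units. We say that the closed loop is
\emph{locally exponentially stable with rate} $\mu>0$ if there are
$\varepsilon,C>0$ such that, for all $\bu_0\in Y$ with $\|\bu_0\|_Y\le\varepsilon$, the
deviation $u=\tilde u-\bar u$ with data $\bu_0$ exists for all $t\ge0$ and
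\begin{equation}\label{decay}
 \|(u,u_t)(t)\|_{H^2\times H^1}\le C\mathrm e^{-\mu t}\|\bu_0\|_{H^2\times H^1}.
\end{equation}
If this holds for some $\mu>0$, we say that $k$ \emph{stabilizes} $\bar u$.

\subsection{The critical gain}

For $s\in\mathbb C$, let $\mathrm e^{st}\phi_s(x)$ be the solution of the linearization
of \eqref{wave} at $\bar u$ with $\phi_s(L)=0$ and $\partial_x\phi_s(L)=1$. The
eigenvalues of the linearized closed loop are the zeros of the entire function
\[
 \Delta_k(s)=\partial_x\phi_s(0)-ks\,\phi_s(0).
\]
Define the spectral gap $\omega(k)=-\sup\{\re s:\Delta_k(s)=0\}$, where
$\sup\emptyset=-\infty$. Let $\mathcal K$ be the set of $k\in\mathbb R$ for which
$\Delta_k$ has a zero on the imaginary axis, and put
\[
 k_\infty=\frac{\bar u_0-a\tanh D}{a^2-\bar u_0^2},\qquad
 k_1=\Big(1-\frac{\theta L}2\Big)_+\frac{\bar u_0}{a^2-\bar u_0^2},\qquad
 k_*=\sup\big(\mathcal K\cup\{k_\infty\}\big).
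\]

\begin{thm}[Critical gain]\label{thm:gain}
For every subsonic stationary state we have
\[
 k_\infty\le k_*<k_1 .
\]
For $k\ge0$, the inequality $\omega(k)>0$ holds if and only if $k>k_*$.
\end{thm}

\subsection{Exponential decay at the optimal rate}

\begin{thm}[Strict $H^2$-Lyapunov function]\label{thm:decay}
Let $\bar u$ be a subsonic stationary state and let $k\ge0$.
\begin{enumerate}
\item[(i)] If $0<\mu<\omega(k)$, the closed loop is locally exponentially stable with
rate $\mu$. Moreover, there is a functional $E$ near $0\in Y$, equivalent to
$\|\cdot\|_Y^2$, such that $\mathrm e^{2\mu t}E(\bu(t))$ is nonincreasing for all
sufficiently small initial data.
\item[(ii)] If the closed loop is locally exponentially stable with rate $\mu$, then
$\mu\le\omega(k)$.
\end{enumerate}
Consequently, $k$ stabilizes $\bar u$ if and only if $k>k_*$.
\end{thm}

\begin{corollary}\label{cor}
\begin{enumerate}
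\item[(i)] Fix $L$. Every $k>0$ stabilizes every subsonic stationary state if and only
if $\theta L\ge2$. For $c\ge0$, the gain $k=c\,\bar u_0/(a^2-\bar u_0^2)$ stabilizes
every such state if and only if $c\ge1-\theta L/2$.
\item[(ii)] Fix $\bar u_0\in(0,a)$. A gain $k\ge0$ is stabilizing for all lengths for
which the state exists if and only if $k\ge\bar u_0/(a^2-\bar u_0^2)$.
\item[(iii)] Fix $L$ and $k>0$. Then
\[
 \lim_{\bar u_0\to0}\omega(k)=\frac a{2L}\ln\Big|\frac{1+ak}{1-ak}\Big|\in(0,\infty].
\]
\end{enumerate}
\end{corollary}

\begin{rem}
The hypotheses of \cite{GLW} imply $k_1<2/(3a)<k$, so that case is included.
For $ak>1$ the limit in (iii) exceeds $1/(Lk)$, compared with $1/(8\mathrm eLk)$ in
\cite{GLW}. For $k=1/a$ the rate becomes arbitrarily large for slow flows. For
fixed $\theta L\le2$, the bounds in Theorem \ref{thm:gain} differ by $O(\bar u_0^3)$.
\end{rem}

\section{Proof of Theorem \ref{thm:gain}}\label{sec:spec}

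\subsection{The eigenvalue problem}

We use the variable $y=\int_0^x\mathrm dx/d\in[0,\ell]$. In this section a prime
denotes $\mathrm d/\mathrm dy$, and integrals without limits are taken with respect to
$y$ over $[0,\ell]$. We have
\[
 U'=U^3,\qquad z'=2z^2,\qquad b'=\frac{2z^2(2+d^2)}{d^2}>0,\qquad \int\gamma=D .
\]
Substitute $w=\mathrm e^{st-s/U}V(y)$ in $\cP_0w=0$. Since $(-1/U)_x=\gamma$,
$\beta+d_x=b$ and $2\gamma+\beta\gamma-d\gamma_x=2\gamma/d$, we obtain
\[
 V''-bV'-b'V=(s^2+2\gamma s)V .
\]
The feedback condition becomes $V'(0)=\kappa sV(0)$. With
$V=\exp(\frac12\int_0^yb)\,W$ this gives
\begin{equation}\label{W}
 W''=(s^2+2\gamma s+Q)W,\qquad
 Q=\frac{b'}2+\frac{b^2}4=\frac{z^2(21-14z+5z^2)}{4d^2}.
\end{equation}
Equivalently,
\begin{equation}\label{WL}
 W'=\Lambda-\tfrac b2W,\qquad \Lambda'=(s^2+2\gamma s+b')W+\tfrac b2\Lambda .
\end{equation}
Let $W(\ell)=0$ and $W'(\ell)=-1$. Up to a nonvanishing entire factor,
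$\Delta_k(s)$ equals $\Lambda(0)-\kappa sW(0)$.

\begin{lemma}\label{lem:hf}
Let $\kappa>-1$. Then $\omega(k)\le\omega_\infty(k)$. For $\nu<\omega_\infty(k)$, the zeros
of $\Delta_k$ in $\{\re s\ge-\nu\}$ lie in a bounded set, locally uniformly in $k$.
\end{lemma}

\begin{proof}
Put $W_\pm=(s+\gamma)W\mp W'$ and $\Theta(y)=\int_y^\ell(s+\gamma)$. Then $W_\pm(\ell)=\pm1$ and
\[
 W_\pm'=\mp(s+\gamma)W_\pm+\big(\gamma'\mp(Q-\gamma^2)\big)\frac{W_++W_-}{2(s+\gamma)} .
\]
Let $|s|\to\infty$ in a half-plane $\re s\ge-c$. Variation of constants and
Gronwall's lemma give $\mathrm e^{-\Theta}W_+=1+O(|s|^{-1})$ and
$\mathrm e^{-\Theta}W_-=-\mathrm e^{-2\Theta}+O(|s|^{-1})$. Hence, uniformly for bounded $\kappa$,
\begin{equation}\label{asym}
 -2\mathrm e^{-s\ell-D}\big(\Lambda(0)-\kappa sW(0)\big)
 =1+\kappa+(1-\kappa)\mathrm e^{-2s\ell-2D}+O(|s|^{-1}).
\end{equation}
The leading part is bounded away from zero for $\re s\ge-\nu$, which proves the
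second assertion. If $\kappa\ne1$, the leading part has a periodic sequence of zeros
on the line $\re s=-\omega_\infty$. By Rouch\'e's theorem, $\Delta_k$ then has zeros
whose real parts tend to $-\omega_\infty$. If $\kappa=1$, then $\omega_\infty=\infty$.
\end{proof}

If $\Delta_k(s)=0$, integrating $(\Lambda\overline W)'$ gives
\[
 -\kappa s|W(0)|^2=\int|\Lambda|^2+(s^2+2\gamma s+b')|W|^2 .
\]
Since $b'>0$, we have $s\ne0$. Dividing by $s$ and taking real parts, we find
\begin{equation}\label{energy}
 -\kappa|W(0)|^2=\int2\gamma|W|^2+\re s\int\Big(|W|^2+\frac{|\Lambda|^2+b'|W|^2}{|s|^2}\Big).
\end{equation}
In particular, $\Delta_k$ has no zero with $\re s\ge0$ if $\kappa\ge0$.

\subsection{Imaginary eigenvalues}

In this subsection and the next, let $\Delta_k(\mathrm i\sigma)=0$ with
$k,\sigma\in\mathbb R$. Then $\sigma\neq0$, and \eqref{energy} shows that $W(0)\ne0$ and
\[
 Z:=-\kappa=U_0-kd_0>0 .
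\]
Rescale so that $W(0)=1$, and define real functions $n,m,K,J$ by
\[
 n=|W|^2,\qquad m=|\Lambda|^2/\sigma^2,\qquad
 \Lambda\overline W=\sigma^2K-\mathrm i\sigma J .
\]
Then $\sigma^2K^2+J^2=mn$, and \eqref{WL} yields
\begin{equation}\label{quad}
 J'=-2\gamma n,\quad K'=m-n+\frac{b'n}{\sigma^2},\quad
 (m+n)'=b(m-n)+2b'K-4\gamma J .
\end{equation}
At $y=0$ we have $(n,m,K,J)=(1,Z^2,0,Z)$, and at $y=\ell$ we have $n=K=J=0$. In
particular $J\ge0$.

\begin{lemma}\label{lem:bound}
Let $L_1=\min\{L,1\}$. Then $Z>U_0L_1$, that is, $k<k_1$.
\end{lemma}

\begin{proof}
Define
\[
 h=(L_1-x)_+,\qquad M=\frac1U+Uh(2h-1),\qquad \Phi=h(m+n)-MJ+K .
\]
We have $2hK+n/\sigma^2\ge-h^2m$. Hence \eqref{quad} gives
\begin{equation}\label{Phi}
 \Phi'\ge An+Bm-\Pi J,
\end{equation}
where
\[
 A=h'-hb+2\gamma M-1,\qquad B=1+h'+hb-h^2b',\qquad \Pi=4h\gamma+M'.
\]
For $x>L_1$ we have $A=2/d-1$, $B=1$ and $\Pi=-U$, so $\Phi'\ge0$ there. For $x<L_1$
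we have $h'=-d$, and therefore $A=zA_1/d$, $B=zB_1/d$ and $\Pi=U^3\Pi_1/d$ with
\begin{align*}
 A_1&=4h^2-4h+2+d(1-h),\\
 B_1&=d+h(2+d)-2h^2z(2+d^2)/d,\\
 \Pi_1&=4h(1+d)-d(1-h)(1+2h)\le4h(1+d).
\end{align*}
Here $0<h\le1$. Moreover, because the flow stays subsonic up to $x=L$,
\begin{equation}\label{hbound}
 h\le\int_U^1\frac{1-\eta^2}{\eta^3}\dd\eta=\frac12\Big(\frac dz+\ln z\Big)
 \le\frac{d^2}{2z(1+z)},
\end{equation}
where we used $\ln z\le-2d/(1+z)$. We prove three inequalities.

(a) $A_1\ge\frac74h$. If $d\ge\frac14$, then $A_1-\frac74h\ge(2h-\frac32)^2$. If
$d<\frac14$, then $h<\frac12$ by \eqref{hbound}, while $A_1\ge1$.

(b) $B_1\ge d+h$. This means $2hz(2+d^2)\le d(1+d)$. For $z\le\frac14$ the left side
is at most $\frac{41}{32}$ and the right side is at least $\frac{42}{32}$. For
$z\ge\frac14$, \eqref{hbound} reduces the claim to $d+d^2+d^3\le2$, which holds for
$d\le\frac34$.

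(c) $16z(1+d)^2\le7+7d/h$. The left side $16z(2-z)^2$ is concave on $[0,1]$, with
value $\frac{49}4$ and slope $35$ at $z=\frac14$. For $z\le\frac14$ it is therefore at
most $\frac{49}4=7+7\cdot\frac34\le7+7d/h$. By \eqref{hbound}, the right side is at
least $7+14z(1+z)/(1-z)$. This function is convex, with value
$\frac{77}6>\frac{49}4$ and slope $\frac{322}9>35$ at $z=\frac14$. This settles
$z\ge\frac14$.

Combining (a), (b) and (c), we get $z(\Pi_1)_+^2\le7h(d+h)\le4A_1B_1$. Thus $A,B>0$ and
$\Pi_+^2\le4AB$. Since $0\le J\le\sqrt{mn}$, \eqref{Phi} gives $\Phi'\ge0$. Where $h>0$
is small we have $\Pi<0$, and hence $\Phi'>0$. As $\Phi(\ell)=0$ and
$L_1(2L_1-1)\le L_1^2$, we conclude that
\[
 0>\Phi(0)\ge L_1(1+Z^2)-Z\Big(\frac1{U_0}+U_0L_1^2\Big)
 =\frac{(U_0L_1-Z)(1-U_0L_1Z)}{U_0}.
\]
This is impossible if $Z\le U_0L_1$.
\end{proof}

\subsection{The direction of crossing}

For $s$ near $\mathrm i\sigma$ put $\cZ(s)=-\Lambda(0)/(sW(0))$, where $W$ solves \eqref{W}
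with $W(\ell)=0$. The eigenvalue equation there is $\cZ(s)=U_0-kd_0$.

\begin{lemma}\label{lem:cross}
If $k\ge0$, then $\re\partial_s\cZ(\mathrm i\sigma)>0$. Hence $\mathrm i\sigma$ is a simple
zero of $\Delta_k$, and it moves into the right half-plane when $k$ decreases.
\end{lemma}

\begin{proof}
\emph{Step 1: A formula for the derivative.} Integrating
$(W\partial_sW'-W'\partial_sW)'=2(s+\gamma)W^2$ gives
$\partial_s(s\cZ)=W(0)^{-2}\int2(s+\gamma)W^2$. At $s=\mathrm i\sigma$, write
$W=w+\mathrm i\sigma v$ with real $w,v$ and $W(0)=1$. Then $n=w^2+\sigma^2v^2$,
$J=w'v-wv'$, and
\begin{equation}\label{v}
 v''=(Q-\sigma^2)v+2\gamma w,\qquad v(0)=v(\ell)=0,\qquad v'(0)=-Z .
\end{equation}
Since $Z/s$ is imaginary,
\begin{equation}\label{S0}
 \Sigma:=\re\partial_s\cZ(\mathrm i\sigma)=\int2n-4\sigma^2v^2+4\gamma wv .
\end{equation}

\emph{Step 2: A multiplier for the imaginary part.} Let $H=d/(2z)$. Then $H'=-1$,
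$2\gamma H=1/U$, and by \eqref{W}
\[
 \tau:=2(2Q-HQ')=\frac{z^3(7-5z)}{d}\in\Big(0,\frac2d\Big].
\]
By \eqref{v},
\[
 \big(H(v'^2+(\sigma^2-Q)v^2)+vv'\big)'
 =-2\sigma^2v^2+\frac\tau2v^2+2\gamma wv+\frac2Uwv' .
\]
We integrate, using $2wv'=(wv)'-J$ and $(1/U)'=-U$, and obtain
\[
 H(\ell)v'(\ell)^2-H_0Z^2=\int-2\sigma^2v^2+\frac\tau2v^2+(2\gamma+U)wv-\frac JU .
\]
From $2n=-J'/\gamma$ and $(1/\gamma)'=-U-U^3$ we also have
$\int2n=Z/\gamma_0-\int(U+U^3)J$. Inserting both identities in \eqref{S0}, and using
$2/U-U-U^3=(2+z)/\gamma$, we find
\[
 \Sigma=2H(\ell)v'(\ell)^2+\frac{d_0}{z_0}Z(U_0-Z)
 +\int\frac{2+z}\gamma J-2Uwv-\tau v^2 .
\]
The hypothesis $k\ge0$ says exactly that $Z\le U_0$. Since $J(y)=\int_y^\ell2\gamma n$,
Fubini's theorem now gives
\begin{equation}\label{S1}
 \Sigma\ge\int Rn-2Uwv-\tau v^2,\qquad R(y)=4\gamma(y)\int_0^y\frac1\gamma .
\end{equation}
As $\gamma$ and $U=d\gamma$ are increasing, $R\ge4y$ and the product $Rd$ is increasing.

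\emph{Step 3: Positivity.} Let $c=\min\{4y,d\}\le R$, and let $y_1>0$ be the largest
$y\in[0,\ell]$ with $4y\le d(y)$. If $y_1<\ell$, then $c'$ jumps down at $y_1$ by at
least $4$, and $c''=d''=-8z^3$ beyond $y_1$. If $y_1=\ell$, then $v(y_1)=0$. In both
cases, multiplying \eqref{v} by $cv$ and integrating gives
\[
 \int c\sigma^2v^2\ge2v(y_1)^2+\int\big(cv'^2+cQv^2+2\gamma c\,wv\big)
 +\int_{y_1}^\ell4z^3v^2 .
\]
On $[y_1,\ell]$ the terms in $v^2$ absorb $\tau$, because
\[
 Qd+4z^3-\tau=\frac{z^2(21-26z+9z^2)}{4d}>0 .
\]
Put $f=U-\gamma c=U(1-c/d)$ and $F(y)=\int_0^yf$. Then $0\le f\le1$, and $f=0$ beyond
$y_1$. Thus $0\le F\le\min\{y,y_1\}$, and since $J\geq 0$,
\[
 -\int2fwv=\int2F(wv)'=\int2F(J+2wv')\ge\int4Fwv' .
\]
Using $Rn\ge Rw^2+c\sigma^2v^2$ in \eqref{S1}, we arrive at
\[
 \Sigma\ge2v(y_1)^2+\int\big(Rw^2+4Fwv'+cv'^2\big)-\int_0^{y_1}\tau v^2 .
\]
On $(y_1,\ell]$ the quadratic form in $(w,v')$ is nonnegative, because
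$Rc=Rd\ge16y_1^2\ge4F^2$ there. On $[0,y_1]$ it is at least
$4yw^2-4y|wv'|+4yv'^2\ge3yv'^2$. Finally, on $[0,y_1]$ we have
$\tau\le2/d\le1/(2y_1)$, and
\[
 \int_0^{y_1}v^2=y_1v(y_1)^2-\int_0^{y_1}2yvv'
 \le y_1v(y_1)^2+\frac12\int_0^{y_1}v^2+2y_1\int_0^{y_1}yv'^2 .
\]
Hence $\int_0^{y_1}\tau v^2\le v(y_1)^2+2\int_0^{y_1}yv'^2$. Altogether
$\Sigma\ge\int_0^{y_1}yv'^2$, which is positive since $v'(0)\ne0$.

By the implicit function theorem, the zero $s(k)$ satisfies
$\re(\mathrm ds/\mathrm dk)=-d_0\re(1/\partial_s\cZ)<0$.
\end{proof}

\subsection{Conclusion of the proof}

We have $D\ge U_0L/d_0^2>\operatorname{artanh}(U_0L_1)$, so $k_\infty<k_1$. By Lemma
\ref{lem:hf}, for $k$ in a compact subset of $(k_\infty,\infty)$ the zeros of
$\Delta_k$ with $\re s\ge0$ stay in a bounded set. Thus $\mathcal K$ is relatively
closed in $(k_\infty,\infty)$, and $k_*\in\mathcal K$ if $k_*>k_\infty$ (note that
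$k_*\le k_1$ by Lemma \ref{lem:bound}). Lemma \ref{lem:bound} therefore gives
$k_*<k_1$.

For $k>k_*$ there are no imaginary zeros. By Rouch\'e's theorem, the number of
zeros with $\re s\ge0$ is constant on $(k_*,\infty)$. By \eqref{energy} it vanishes
for large $k$, hence on the whole interval. Since $\omega_\infty(k)>0$, Lemma
\ref{lem:hf} yields $\omega(k)>0$.

Now let $0\le k\le k_*$. If $k\le k_\infty$, then $\omega(k)\le\omega_\infty(k)\le0$.
Otherwise, let $I$ be the set of $\hat k\in[k,k_*]$ for which $\Delta_{\hat k}$ has a zero
with $\re s\ge0$. It is closed and contains $k_*$. If $\hat k\in I$ and $\hat k>k$, then
all slightly smaller gains also belong to $I$. For a zero with $\re s>0$ this follows
from Rouch\'e's theorem, and for an imaginary zero from Lemma \ref{lem:cross}. Hence
$\min I=k$, and $\omega(k)\le0$. \qed

\section{Global solutions: Proofs of Theorem \ref{thm:decay} and Corollary \ref{cor}}
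\label{sec:global}

Let $S(t)$ be the semigroup on $X$ generated by $\cA=\cA_0$. The resolvent of $\cA$ is
compact, so the spectrum consists of the zeros of $\Delta_k$. A small solution of
\eqref{nl} satisfies
\begin{equation}\label{pert}
 \bu_t=\cA\bu+(0,\mathcal R),\qquad
 \mathcal R=N+(\cP_0-\cP_u)u,\qquad \|\mathcal R\|\le C\|\bu\|_Y^2 .
\end{equation}

\subsection{The Lyapunov function}

Choose $0<\mu<\nu<\nu_1<\nu_2<\omega(k)$. By Lemma \ref{lem:hf} we have
$\nu_2<\omega_\infty(k)$, so Lemma \ref{lem:damp} applies with $\nu_2$, and the same forms
$G_\zeta$ also serve for $\nu$. We extend $G_0$ to a Hermitian form on the complexified
space. Let $(s-\cA)\bw=\mathbf f$ with $\re s\ge-\nu_1$, and let $w$ be the first
component of $\bw$. By \eqref{damp1},
\[
 (\nu_2-\nu_1)G_0(\bw)\le C\|w\|^2+C\|\mathbf f\|_X\|\bw\|_X .
\]
The first component of the resolvent equation gives
$\|w\|\le C(\|\bw\|_X+\|\mathbf f\|_X)/|s|$. So the resolvent is bounded for large $|s|$,
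and hence on the whole half-plane $\re s\ge-\nu_1$. The Gearhart--Pr\"uss theorem
\cite[Theorem V.1.11]{EN} states that a semigroup on a Hilbert space is exponentially
stable if its resolvent exists and is bounded on the right half-plane. Applied to
$\cA+\nu_1$, it gives $\|S(t)\|\le C\mathrm e^{-\nu_1t}$. Therefore
\[
 E_1(\bw)=G_0(\bw)+C_*\int_0^\infty\mathrm e^{2\nu t}\|S(t)\bw\|_X^2\dd t
\]
is a quadratic form equivalent to $\|\bw\|_X^2$. For large $C_*$, \eqref{damp1} shows
that $\frac{\mathrm d}{\mathrm dt}E_1\le-2\nu E_1$ along the linear flow. Along \eqref{pert}
it follows that
\begin{equation}\label{E1}
 \tfrac{\mathrm d}{\mathrm dt}E_1(\bu)\le-2\nu E_1(\bu)+C\|\bu\|_Y^3 .
\end{equation}

Let $E_2(\bu)=G_u(u_t,u_{tt})$, where $u_{tt}$ is expressed through \eqref{nl}, so that
$E_2$ depends only on the state $\bu\in Y$. In \eqref{damp2} with $\zeta=w=u$ and $f=N$ we
have $\|f_1\|\le C\|\bu\|_Y^2$. Hence
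\begin{equation}\label{E2}
 \tfrac{\mathrm d}{\mathrm dt}E_2(\bu)\le-2\nu E_2(\bu)+C_2E_1(\bu)+C\|\bu\|_Y^4 .
\end{equation}
Define
\[
 E=E_1+\frac{\nu-\mu}{C_2}\,E_2 .
\]
Near $0$ this is equivalent to $\|\bu\|_X^2+\|\bu_t\|_X^2$, and so by \eqref{nl} to
$\|\bu\|_Y^2$. By \eqref{E1} and \eqref{E2} there is $\delta_1>0$ such that
\begin{equation}\label{E}
 \tfrac{\mathrm d}{\mathrm dt}E\le-(\nu+\mu)E+C\|\bu\|_Y^3\le-2\mu E
 \qquad\text{as long as }\|\bu\|_Y\le\delta_1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:decay}}

(i) By \eqref{E} there is $C_3\ge1$ such that
$\|\bu(t)\|_Y\le C_3\mathrm e^{-\mu t}\|\bu_0\|_Y$ on every interval $[0,T]$ on which
$\|\bu\|_Y\le\delta_1$. Choose $\varepsilon$ with $C_3\varepsilon\le\varepsilon_0$ and
$C_1C_3\varepsilon\le\delta_1$, and let $\|\bu_0\|_Y\le\varepsilon$. Suppose that the solution
exists on $[0,j]$ with $\|\bu\|_Y\le\delta_1$. Then $\|\bu(j)\|_Y\le C_3\varepsilon$, and Lemma
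\ref{lem:wp} extends the solution to $[0,j+1]$ with $\|\bu\|_Y\le\delta_1$. By induction it
is global, and \eqref{decay} and \eqref{E} hold for all $t\ge0$.

(ii) Assume \eqref{decay}. For $\bw\in Y$, let $\bu^\varepsilon$ be the solution with data
$\varepsilon\bw$. By \eqref{pert} and Duhamel's formula,
$\bu^\varepsilon(t)=\varepsilon S(t)\bw+O(\varepsilon^2)$ in $X$ for each fixed $t$. Letting
$\varepsilon\to0$ gives $\|S(t)\bw\|_X\le C\mathrm e^{-\mu t}\|\bw\|_Y$ for all $t\geq 0$. We
apply this to the real and imaginary parts of an eigenvector with eigenvalue $s$ and
obtain $\re s\le-\mu$. Thus $\mu\le\omega(k)$.

The last assertion now follows from Theorem \ref{thm:gain}. \qed

\subsection{Proof of Corollary \ref{cor}}

The sufficiency statements in (i) and (ii) follow from $k_*<k_1$. For necessity we use
$k_*\ge k_\infty=(U_0-\tanh D)/d_0$. If $L$ is fixed and $U_0\to0$, then
$U=U_0(1+O(U_0^2))$ and $D=U_0L+O(U_0^3)$. So $k_\infty d_0/U_0\to1-L$, which proves (i).
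If $U_0$ is fixed and $L\to0$, then $k_\infty\to U_0/d_0$, which proves (ii).

For (iii), let $U_0\to0$. Then $\ell\to L$, $D\to0$ and $\kappa\to k$, so $\omega_\infty$
tends to the stated limit $\omega_0$. Lemma \ref{lem:hf} gives $\limsup\omega\le\omega_0$.
Let $\nu<\omega_0$. The functions $\gamma,\gamma',b,Q$ tend to zero uniformly, so the
remainder in \eqref{asym} is uniform. The zeros of $\Delta_k$ with $\re s\ge-\nu$ therefore
stay in a fixed compact part of this half-plane. On it, $\Delta_k$ converges uniformly to
$\cosh(sL)+k\sinh(sL)$, which has no zeros with $\re s>-\omega_0$. Hence $\omega\ge\nu$ for
small $U_0$. \qed

\section{Summary and outlook}

For every subsonic stationary state we have determined the nonnegative Neumann gains
that give local exponential stability in $H^2\times H^1$, and the supremum of the decay
rates. If $\theta L\ge2$, there is no condition at all on the gain or on the state. For
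shorter pipes, the critical gain is defined by a linear ordinary differential equation
and lies between two explicit bounds, but we have no closed formula for it.

The result is local in the initial data, and the part $E_1$ of the Lyapunov function is
defined through the linear semigroup. We have not decided whether the endpoint rate
$\mu=\omega(k)$ is attained. Lemma \ref{lem:cross} uses $k\ge0$, so the classification of
negative gains remains open, as does the extension to networks of pipes.

\begin{thebibliography}{99}
\bibitem{BC} G. Bastin and J.-M. Coron, A quadratic Lyapunov function for hyperbolic
density--velocity systems with nonuniform steady states, \emph{Systems Control Lett.}
104 (2017), 66--71.
\bibitem{CAB} J.-M. Coron, B. d'Andr\'ea-Novel and G. Bastin, A strict Lyapunov function
for boundary control of hyperbolic systems of conservation laws, \emph{IEEE Trans.
Automat. Control} 52 (2007), 2--11.
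\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear
Evolution Equations}, Springer, 2000.
\bibitem{FR} G. Faye and L. M. Rodrigues, Exponential asymptotic stability of Riemann
shocks of hyperbolic systems of balance laws, arXiv:2207.12686.
\bibitem{GL} J. M. Greenberg and T. Li, The effect of boundary damping for the
quasilinear wave equation, \emph{J. Differential Equations} 52 (1984), 66--75.
\bibitem{GLW} M. Gugat, G. Leugering and K. Wang, Neumann boundary feedback
stabilization for a nonlinear wave equation: A strict $H^2$-Lyapunov function,
\emph{Math. Control Relat. Fields} 7 (2017), 419--448; arXiv:1608.02368.
\bibitem{GS} M. Gugat and R. Schultz, Boundary feedback stabilization of the isothermal
Euler equations with uncertain boundary data, arXiv:1711.03869.
\bibitem{H} A. Hayat, PI controllers for the general Saint-Venant equations,
arXiv:2108.02703.
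\bibitem{HS} A. Hayat and P. Shang, Exponential stability of density-velocity systems
with boundary conditions and source term for the $H^2$ norm, \emph{J. Math. Pures Appl.}
153 (2021), 187--212.
\bibitem{HWZ} X. Huang, Z. Wang and S. Zhou, The dichotomy property in stabilizability
of $2\times2$ linear hyperbolic systems, arXiv:2308.09235.
\bibitem{K} V. Komornik, \emph{Exact Controllability and Stabilization. The Multiplier
Method}, Masson and Wiley, 1994.
\bibitem{Li} M. Lichtner, Spectral mapping theorem for linear hyperbolic systems,
\emph{Proc. Amer. Math. Soc.} 136 (2008), 2091--2101.
\bibitem{P} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Springer, 1983.
\bibitem{S} M. Slemrod, Boundary feedback stabilization for a quasilinear wave equation,
in \emph{Control Theory for Distributed Parameter Systems and Applications}, Lecture
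Notes in Control and Inform. Sci. 54, Springer, 1983, 221--237.
\end{thebibliography}

\end{document}
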